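\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Kirillov's formula and multiplicities without deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Pi$ be a representation of a connected linear reductive group $G$
attached to a regular semisimple coadjoint orbit $M$, and let $H$ be a compact
connected subgroup for which $M\to\h^*$ is proper. Duflo and Vergne showed
that the multiplicities of $\Pi|_H$ are the quantizations of the reduced
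spaces of $M$. We prove their theorem without the Dahmen--Micchelli
deconvolution formula. It is replaced by an elementary vanishing theorem, and
the character formulae are needed only near the origin.

\vskip 0.5\baselineskip
\noindent{\bf R\'esum\'e.}
Duflo et Vergne ont exprim\'e, \`a l'aide des espaces r\'eduits, la
restriction \`a un sous-groupe compact d'une repr\'esentation attach\'ee \`a
une orbite semi-simple r\'eguli\`ere, lorsque l'application moment est propre.
Nous red\'emontrons leur th\'eor\`eme en rempla\c cant la formule de
d\'econvolution par un th\'eor\`eme d'annulation \'el\'ementaire.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact connected Lie group $H$ act on a symplectic manifold $M$ with
moment map $p$. According to the principle of Guillemin and Sternberg, each
multiplicity in the quantization of $M$ should be the quantization of a
reduced space $p^{-1}(v)/H(v)$. For compact $M$ this is a theorem of
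Meinrenken \cite{Mei}. The version with $\rho$-correction, which is the one
relevant here, is due to Paradan \cite{ParSpin}.

The admissible regular semisimple coadjoint orbits of a real reductive group
are non compact examples, quantized by tempered representations. Paradan
\cite{Par} proved the principle for the restriction of the discrete series to
a maximal compact subgroup, by means of transversally elliptic operators.
Duflo and Vergne \cite{DV} proved it for all these orbits and all $H$ such
that $p$ is proper. Hochs, Song and Yu \cite{HSY} later included singular
parameters, using index theory on non compact manifolds. The shortest of these
proofs is that of \cite{DV}. It reads the character formulae as convolution
equations with Box splines, and solves them by a deconvolution formula. That
formula is derived in \cite{DPV} from the structure theory of the
Dahmen--Micchelli spaces \cite{DM}, and in \cite{Ver} from Poisson summation
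and a delicate passage to the limit.

We prove the theorem of \cite{DV} (Theorem \ref{main}) without solving these
equations. Kawasaki's formula already provides a candidate for the
multiplicities, so a uniqueness statement is enough, and uniqueness comes down
to the connectedness of a convex set. There are no Dahmen--Micchelli spaces,
alcoves or one-sided limits, and unimodular lists play no special role.
Section 2 contains this argument. Section 3 checks its hypotheses, and writes
out the restriction of the character to $H$ and the computation of the index,
which are only indicated in \cite{DV}. From \cite{DV} we keep the idea of
comparing multiplicities with the Duistermaat--Heckman measures of all the
fixed point sets, and the use of the stable triviality of $TM$. Thus our proof
too is confined to regular orbits.

\section{Box splines and a vanishing theorem}

Let $T$ be a torus with Lie algebra $\ft$ and weight lattice
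$\Lambda\subset\ft^*$, so that $(\exp X)^\lambda=e^{i\la\lambda,X\ra}$. The
Fourier transform of a tempered distribution $E$ on $\ft^*$ is
$\hat E(X)=\int e^{i\la w,X\ra}E(w)$. Define
$$
a(1,x):=\frac{e^{x/2}-e^{-x/2}}{x},\qquad
a(\zeta,x):=\frac{e^{x/2}-\zeta^{-1}e^{-x/2}}{1-\zeta^{-1}}\quad(\zeta\neq1).
$$
Then $a(\zeta,0)=1$ and $a(\zeta^{-1},-x)=a(\zeta,x)$.

Let $\Phi$ be a finite list of non zero elements of $\Lambda$, and
$\partial_\Phi$ the product of the derivatives $\partial_\alpha$,
$\alpha\in\Phi$. The Box spline $B(\Phi)$ is the image of the Lebesgue measure
of $[0,1]^\Phi$ under $x\mapsto\sum x_\alpha\alpha$. Its support is
$Z(\Phi):=\sum[0,1]\alpha$. We put $\rho_\Phi:=\frac12\sum\alpha$ and
$Z_c(\Phi):=Z(\Phi)-\rho_\Phi$. For $s\in T$ and $\xi,X\in\ft$, let
$$
\Phi_s:=[\alpha\in\Phi,\ s^\alpha=1],\qquad
\Phi_{s,\xi}:=[\alpha\in\Phi_s,\ \la\alpha,\xi\ra\neq0],
$$
$$
J(s,\Phi)(X):=\prod_{\alpha\in\Phi}a(s^\alpha,i\la\alpha,X\ra).
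$$

\begin{theorem}\label{vanish}
Let $u$ be a function of polynomial growth on a translate $\rho+\Lambda$ of
$\Lambda$, and let $U\subset\ft^*$ be an open ball. Assume that for each
$s\in T$ there is a tempered distribution $E_s$ on $\ft^*$ such that:
\begin{itemize}
\item[(a)] for $X$ in a neighborhood of $0$,
$$J(s,\Phi)(X)\sum_\nu u(\nu)s^{\nu-\rho}e^{i\la\nu,X\ra}=\hat E_s(X);$$
\item[(b)] for each $\xi\neq0$, the distribution $\partial_{\Phi_{s,\xi}}E_s$
is supported on finitely many hyperplanes $\la\cdot,\xi\ra=\mathrm{constant}$;
\item[(c)] $E_s$ vanishes on $U$.
\end{itemize}
Then $u(\nu)=0$ whenever $\nu+Z_c(\Phi)$ meets $U$.
\end{theorem}

\begin{proof}
Consider the generalized function
$\theta(t):=\sum_\lambda u(\rho+\lambda)t^\lambda$ on $T$. Translate $E_s$ and
$U$ by $\rho_\Phi-\rho$, and multiply $E_s$ by a suitable non zero constant.
Then (a) becomes
\begin{equation}\label{germ}
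\frac{\prod_{\alpha\in\Phi}(1-t^\alpha)}
{\prod_{\alpha\in\Phi_s}(-i\la\alpha,X\ra)}\;\theta(t)=\hat E_s(X),
\qquad t=s\exp X,
\end{equation}
where the fraction is an entire function of $X$. We must show that
$u(\rho+\lambda)=0$ when $\lambda+Z(\Phi)$ meets $U$.

\medskip
\emph{First step: \eqref{germ} holds on all of $\ft$.}
Fix $\xi\neq0$. Call a generalized function $\xi$-finite if it is killed by a
non zero polynomial in $\partial_\xi$. Let
$$\theta_\xi(t):=\theta(t)\prod_{\alpha\in\Phi,\ \la\alpha,\xi\ra\neq0}(1-t^\alpha).$$
Multiply both sides of \eqref{germ} by
$r(X):=\prod_{\alpha\in\Phi_{s,\xi}}(-i\la\alpha,X\ra)$. The right side
becomes $\xi$-finite on $\ft$, by (b) and because $E_s$ has finite order. The
left side becomes $g(X)\theta_\xi(s\exp X)$, where $g$ is analytic,
$\partial_\xi g=0$ and $g(0)\neq0$. So $\theta_\xi$ is $\xi$-finite near every
$s$, hence on the compact group $T$.

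It follows that $r$ times the difference of the two sides of \eqref{germ} is
$\xi$-finite on $\ft$. This solution of an ordinary differential equation
along $\xi$ vanishes near $0$, hence near the line $\R\xi$. As $r(\xi)\neq0$,
the identity \eqref{germ} holds near the arbitrary point $\xi$.

\medskip
\emph{Second step: induction on sublists.}
For $\Psi\subset\Phi$, define $u_\Psi$ on $\Lambda$ by
$$\sum_\lambda u_\Psi(\lambda)t^\lambda
=\theta(t)\prod_{\alpha\in\Phi\setminus\Psi}(1-t^\alpha).$$
If $s$ lies in the group $T_\Psi:=\{s\in T,\ \Psi\subset\Phi_s\}$, the first
step gives
$$
\Big(\sum_\lambda s^\lambda u_\Psi(\lambda)\delta_\lambda\Big)*B(\Psi)
=\partial_{\Phi_s\setminus\Psi}E_s .
$$
By (c), this measure gives mass zero to $U$. The character group of $T_\Psi$
is $\Lambda/\Z\Psi$. So, averaging against $s^{-\lambda_0}$, we obtain for
each $\lambda_0\in\Lambda$ the finite relation
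\begin{equation}\label{mass}
\sum_{\lambda\in\lambda_0+\Z\Psi}u_\Psi(\lambda)\,B(\Psi)(U-\lambda)=0 .
\end{equation}
The coefficient $B(\Psi)(U-\lambda)$ is positive if $\lambda+Z(\Psi)$ meets
$U$, and zero otherwise.

We show by induction on $\Psi$ that $u_\Psi(\lambda_0)=0$ when
$\lambda_0+Z(\Psi)$ meets $U$. For $\Psi$ empty this is \eqref{mass}, and for
$\Psi=\Phi$ it is the theorem. Define $\ell:\R^\Psi\to\ft^*$ by
$\ell(x)=\lambda_0+\sum x_\alpha\alpha$, and let $A:=\ell^{-1}(U)$. Label the
cube $n+[0,1]^\Psi$, $n\in\Z^\Psi$, by the number $u_\Psi(\lambda)$, where
$\lambda=\ell(n)$. The image of this cube under $\ell$ is $\lambda+Z(\Psi)$,
and the image of its facet $x_\alpha=n_\alpha$ is
$\lambda+Z(\Psi\setminus\alpha)$. Across this facet the label jumps by
$$u_\Psi(\lambda)-u_\Psi(\lambda-\alpha)=u_{\Psi\setminus\alpha}(\lambda),$$
which is zero by induction if the facet meets $A$. But $A$ is open and convex,
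so two cubes meeting $A$ are joined by a segment in $A$ which avoids the faces
of codimension two. Hence all the cubes meeting $A$ have the same label. By
\eqref{mass}, this label is $0$.
\end{proof}

For a unimodular list, the second step amounts to the local linear
independence of the translates of a Box spline, due to Jia \cite{Jia} and
Dahmen and Micchelli \cite{DM2}. For a general list, its conclusion also
follows from the inversion formulae of \cite{Ver}. Removing vectors from the
list by differentiation is a classical device \cite{BH}.

\section{Character formulae and reduced spaces}

Let $G$ be a connected reductive real Lie group, linear as in \cite{DV}. Let
$M=Gf_0\subset\g^*$ be an orbit such that $\g(f_0)$ is a Cartan subalgebra,
and $\Omega$ its symplectic form. Let $\tau$ be a character of the metaplectic
double cover of $G(f_0)$, with differential $if_0$, which is non trivial on
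the kernel of the covering. We denote by $\Pi=Q(M,\tau)$ the corresponding
irreducible unitary representation \cite{Duf}, and by $\Theta$ its character.
The group $G(f_0)$ centralizes $\g(f_0)$, so the normal bundle of $M$ in
$\g^*$ is equivariantly trivial:
\begin{equation}\label{stable}
TM\oplus\R^{\operatorname{rank}\g}\simeq M\times\g^*.
\end{equation}

Let $H\subset G$ be a compact connected subgroup such that the projection
$p:M\to\h^*$ is proper. Fix a maximal torus $T$ of $H$ and positive roots
$\Delta^+$, with half sum $\rho$ and open chamber $\ft^*_+$. For
$\nu\in P^+_\h:=(\rho+\Lambda)\cap\ft^*_+$, let $Q(H\nu)$ be the irreducible
representation of highest weight $\nu-\rho$, let $\chi_\nu$ be its character,
and let $m(\nu)$ be its multiplicity in $\Pi$. Write the list of non zero
weights of $T$ in $(\g/\h)_\C$ as $\Phi\cup-\Phi$. The ideals of $\g$
contained in $\h$ only contribute a compact factor common to finite covers of
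$G$ and $H$, and we discard them, as is done in \cite{DV}. Then $\h$ acts
faithfully on $\g/\h$, so $\Phi$ spans $\ft^*$.

Choose an $H$-invariant almost complex structure on $M$ compatible with
$\Omega$. (Signs are such that $T_\nu(H\nu)$ has weights $\Delta^+$.) The map
$g\mapsto[\tilde g,\tau(\tilde g)]$ lifts the isotropy representation of
$G(f_0)$ to $Mp\times_{\pm1}U(1)$. The almost complex structure reduces this
structure group to the inverse image of the unitary group, where the character
$[\tilde k,z]\mapsto z\det^{-1/2}\tilde k$ defines an $H$-equivariant line
bundle $L$ on $M$. The bundle $L^2\otimes\det TM=G\times_{G(f_0)}\tau^2$
prequantizes $(M,2\Omega,2p)$.

For $s\in T$, let $M(s)$ be the fixed point set, $\beta_s$ its Liouville
measure, $N_s$ its complex normal bundle, and $s_L$ the locally constant
scalar by which $s$ acts on $L|_{M(s)}$. Put
$\epsilon_s:=s_L/\det_{N_s}(1-s^{-1})$. The measure $\epsilon_s\beta_s$ is
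tempered, and the character formula is the equality of generalized functions
of $X$, near $0$ in $\g(s)$,
\begin{equation}\label{char}
k_s(X)\,\Theta(s\exp X)=\int_{M(s)}e^{i\la f,X\ra}\epsilon_s\beta_s ,
\end{equation}
where
$$
k_s(X):={\det}_{\g(s)}^{1/2}\Big(\frac{e^{\ad X/2}-e^{-\ad X/2}}{\ad X}\Big)\,
{\det}_{\g/\g(s)}^{1/2}\Big(\frac{1-se^{\ad X}}{1-s}\Big),\qquad k_s(0)=1 .
$$
It is due to Rossmann \cite{Ros} for $s=1$, to Duflo, Heckman and Vergne
\cite{DHV} for the discrete series, and to Bouaziz \cite{Bou} in general. On
$\ft$ we have $k_s=J(s,\Delta^+)J(s,\Phi)$.

\medskip

We first restrict \eqref{char} to $H$. The arguments for this are standard
(compare \cite{Kob,ParDS}).

\begin{lemma}\label{restrict}
The multiplicities $m(\nu)$ are finite and of polynomial growth. The measure
$p_*(\epsilon_s\beta_s)$ is tempered, and \eqref{char} holds near $0$ in
$\h(s)$ with $\sum m(\nu)\chi_\nu$ in place of $\Theta$.
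\end{lemma}

\begin{proof}
Let $\Gamma$ be the asymptotic cone of $M$. We claim that
$\Gamma\cap\h^\perp=0$. Let $K\supset H$ be a maximal compact subgroup and
$\g=\kk\oplus\mathfrak p$ a Cartan decomposition. As
$|f_\kk|^2-|f_{\mathfrak p}|^2$ is constant on $M$, the map $M\to\kk^*$ is
proper, and $y_\kk\neq0$ for every non zero $y\in\Gamma$. By the convexity
theorem for proper moment maps \cite{LMTW}, the image of $M$ in $\kk^*$ is
$KC$ with $C$ closed and convex. So $y_\kk$ is a recession direction of some
$kC$, and the image contains a half line of direction $y_\kk$. If $y$ were in
$\h^\perp$, this half line would project to a point of $\h^*$, contradicting
properness. This proves the claim. Hence $|f|=O(1+|p(f)|)$ on $M$, and
$p_*(\epsilon_s\beta_s)$ is tempered.

Up to sign, the wave front set of the Fourier transform of a tempered
distribution lies in the asymptotic cone of its support
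\cite[Lemma 8.1.7]{Hor}. By \eqref{char} and invariance under conjugation, the
wave front set of $\Theta$ at each point of $H$ thus lies in $\pm\Gamma$, and
avoids the conormal bundle of $H$. So $\Theta|_H$ is defined
\cite[Theorem 8.2.4]{Hor} and satisfies the restriction of \eqref{char} to
$\h(s)$. For the same reason, if $e_\nu$ is the projector on the isotypic
component of $Q(H\nu)$, then
$$\Tr(\Pi(g)e_\nu)=\chi_\nu(1)\int_H\Theta(gh)\overline{\chi_\nu(h)}\,dh$$
is smooth near $g=1$. Test it against $\psi_n^**\psi_n$, where $\psi_n\geq0$
is an approximate identity. Its value at $1$ is thus
$\lim\|\Pi(\psi_n)e_\nu\|_{HS}^2$, which is the rank $m(\nu)\chi_\nu(1)$ of
$e_\nu$. So the $m(\nu)$ are the Fourier coefficients of $\Theta|_H$.
\end{proof}

Extend $m$ to a function on $\rho+\Lambda$ which is anti-invariant under the
Weyl group. Let $H_s$ be the identity component of $H(s)$. Its positive roots
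are $\Delta^+_s$; let $W_s$ be its Weyl group. For a Schwartz function
$\varphi$ on $\ft^*$ and $y\in\h(s)^*$, put
$$\varphi^\flat(y):=\int_{H_s}(\partial_{\Delta_s^+}\varphi)\big((hy)|_\ft\big)\,dh .$$
Harish-Chandra's formula for the Fourier transform of an orbit \cite{HC} says
that, for $w$ in the open positive chamber of $H_s$,
\begin{equation}\label{HC}
\operatorname{vol}(H_sw)\,\varphi^\flat(w)
=\sum_{\sigma\in W_s}\det(\sigma)\varphi(\sigma w),
\end{equation}
the volume being the symplectic one. So $\varphi^\flat(y)$ depends only on the
restriction of $\varphi$ to a neighborhood of the sphere of radius $|y|$.
Cutting $\varphi$ off there, we see that $\varphi^\flat$ decreases rapidly,
with bounds continuous in $\varphi$. We can therefore define a tempered
distribution $DH_s$ on $\ft^*$ by
$$
\la DH_s,\varphi\ra:=\int_{M(s)}\varphi^\flat(p(f))\,\epsilon'_s\beta_s,\qquad
\epsilon'_s:=\epsilon_s\prod_{\alpha\in\Delta^+\setminus\Delta^+_s}(1-s^{-\alpha}).
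$$

\begin{lemma}\label{mult}
The function $m$ and the distributions $DH_s$ satisfy conditions {\rm(a)} and
{\rm(b)} of Theorem \ref{vanish}.
\end{lemma}

\begin{proof}
(a) Let $\phi$ be a test function supported near $0$ in $\ft$. Put
$\varphi(w)=\int\phi(X)e^{i\la w,X\ra}dX$ and
$\pi_s(X)=\prod_{\alpha\in\Delta_s^+}i\la\alpha,X\ra$. The $H_s$-average of
the measure $\pi_s\phi\,dX$ has Fourier transform $\varphi^\flat$, so it is a
smooth density on $\h(s)$. Integrate the identity of Lemma \ref{restrict}
against it. For $t=s\exp X$ we have
$$
\pi_s(X)J(s,\Delta^+)(X)\prod_{\alpha\in\Delta^+\setminus\Delta^+_s}(1-s^{-\alpha})
=e^{i\la\rho,X\ra}\prod_{\alpha\in\Delta^+}(1-t^{-\alpha}).
$$
So Weyl's formula for $\chi_\nu$ turns the result into (a), tested against
$\phi$.

(b) This is the usual localization of an equivariant Euler class. Fix
$\xi\neq0$ and put $Y=\Phi_{s,\xi}$. If $\xi$ fixes $f=gf_0$, then
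$g^{-1}\xi$ is one of the finitely many conjugates of $\xi$ in $\g(f_0)$. So
$\la f,\xi\ra$ takes finitely many values at such points. Let $\varphi$ have
compact support, disjoint from the corresponding hyperplanes. We show that
$\la DH_s,\partial_Y\varphi\ra=0$.

Let $D$ be the $T$-equivariant differential on $M(s)$, normalized so that
$\Omega/2\pi+\la f,X\ra$ is closed. For a compactly supported equivariant form
$\eta(X)$, polynomial in $X\in\ft$, consider the twisted Duistermaat--Heckman
integral (see \cite{LPV})
$$I(\eta):=\int_{M(s)}\epsilon'_s\,(\eta(\partial)\varphi)(f|_\ft)\,e^{\Omega/2\pi}.$$
By Stokes' theorem $I(D\eta)=0$. Let $b$ be the pull-back by $p$ of an
invariant test function equal to $1$ on a large ball. It has compact support.
Since $\epsilon'_s\beta_s$ is $H_s$-invariant,
$$\la DH_s,\partial_Y\varphi\ra=I\Big(b\prod_{\alpha\in\Delta_s^+\sqcup Y}\alpha\Big).$$
Each $\alpha$ in this product is the weight of a complex coordinate $z_\alpha$
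on $\g(s)^*$, which factors through $\h(s)^*$ for $\alpha$ in $\Delta_s^+$.
The form $D(d\arg z_\alpha)$ is a non zero multiple of $\alpha$. Cutting off a
multiple of $d\arg z_\alpha$ by a function of $|z_\alpha|$, we get a smooth
one form $\gamma_\alpha$ such that $\eta_\alpha:=\alpha-D\gamma_\alpha$ is
supported in $|z_\alpha|\leq\delta$, for any given $\delta\in(0,1]$.

Replace the factors $\alpha$ by $\eta_\alpha$ one at a time, beginning with
$\Delta_s^+$. Each step changes the integral by
$\pm I(db\wedge\gamma_\alpha\wedge\eta)$, where $\eta$ is the product of the
other factors. This term vanishes in both cases.
\begin{itemize}
\item For $\alpha$ in $\Delta_s^+$, the integrand is
$db\wedge\mu\wedge e^{\Omega/2\pi}$, with $\mu$ pulled back by $p$ on each
component. The Hamiltonian vector field of the invariant function $b$ is
tangent to the fibers of $p$. So the integrand is a contraction by this vector
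field, and has no term of top degree.
\item For $\alpha$ in $Y$, the function $\varphi$ and the factors already
placed for $\Delta_s^+$ confine $p(f)$ to the large ball, where $db=0$.
\end{itemize}
At the end, the integrand is supported in the compact set of
$f\in\operatorname{supp}b$ such that $f|_\ft\in\operatorname{supp}\varphi$ and
all $|z_\alpha(f)|\leq\delta$. For $\delta=0$ such an $f$ would be fixed by
$\xi$, so this set is empty. It is then empty for small $\delta$.
\end{proof}

We turn to the reduced spaces. The regular values of $p$ form an open dense
subset of $\ft^*_+$, by properness, invariance and Sard's theorem. Let
$U\subset\ft^*_+$ be an open ball of regular values, let $v\in U$, and put
$F:=p^{-1}(v)$. Then $M_v:=F/T$ is a compact symplectic orbifold, possibly
empty. As complex $T$-bundles on $F$,
\begin{equation}\label{split}
TM|_F\simeq TM_v\oplus\ft_\C\oplus\bigoplus_{\alpha\in\Delta^+}\C_\alpha .
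\end{equation}
For any $\nu\in\rho+\Lambda$, consider the orbifold line bundle
$L_\nu:=(L|_F\otimes\C_{\rho-\nu})/T$, and let $q_v(\nu)\in\Z$ be the index of
the Dolbeault--Dirac operator of $M_v$ with coefficients in $L_\nu$. Following
\cite{Par}, the quantization $Q(M_\nu,\tau)$ of the possibly singular reduced
space at $\nu\in P_\h^+$ is $q_v(\nu)$, for a regular value $v$ close to
$\nu$. Independence of $v$ will be part of our conclusion.

\begin{lemma}\label{index}
On $U$, each $DH_s$ is equal to $d_s(w)dw$ for a polynomial $d_s$. The
function $q_v$ has polynomial growth, and together with the distributions
$d_s(w)dw$ it satisfies conditions {\rm(a)} and {\rm(b)}.
\end{lemma}

\begin{proof}
Here $dw$ gives covolume $1$ to $\Lambda$. Let $2\pi\omega$ be the class of
the reduced symplectic form, and $\kappa\in H^2(M_v)\otimes\ft$ the class such
that $\la\lambda,\kappa\ra=c_1((F\times\C_\lambda)/T)$. Integrals over a
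component of $F(s)/T$ are divided by the order of its generic stabilizer. By
\eqref{HC}, on $U$ the distribution $DH_s$ is the push-forward of
$\epsilon'_s$ times the Liouville measure of the symplectic slice
$M(s)\cap p^{-1}(U)$. By the Duistermaat--Heckman theorem \cite{DH}, its
density is
$$d_s(w)=\int_{F(s)/T}\epsilon'_s\,e^{\omega+\la v-w,\kappa\ra}.$$
By Lemma \ref{mult}, the polynomial $\partial_{\Phi_{s,\xi}}d_s$ vanishes
almost everywhere on $U$. So it is zero, and (b) holds.

Let $(\zeta_j,x_j)$ be the eigenvalues of $s$ and the corresponding Chern
roots of $TM_v$ over $F(s)/T$. Kawasaki's index formula \cite{Kaw} is the
finite sum
$$
q_v(\nu)=\sum_{s\in T}\int_{F(s)/T}
\frac{s_L\,s^{\rho-\nu}}{\prod_{\zeta_j\neq1}(1-\zeta_j^{-1})}\cdot
\frac{e^{c_1(L_\nu)+c_1(TM_v)/2}}{\prod_ja(\zeta_j,x_j)} .
$$
By \eqref{split}, the first fraction is $s^{\rho-\nu}\epsilon'_s$, and
$L_\nu^2\otimes\det TM_v$ is the quotient by $T$ of
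$(L^2\otimes\det TM)|_F\otimes\C_{-2\nu}$. So the exponent is
$\omega+\la v-\nu,\kappa\ra$. The class $\prod_ja(\zeta_j,x_j)$ is
multiplicative. It depends only on the underlying real $T$-bundle, since its
constant term is $1$ and its square is the same class for the complexified
bundle. By \eqref{stable} and \eqref{split}, it is therefore
$\prod_{\alpha\in\Phi}a(s^\alpha,\la\alpha,\kappa\ra)$. Thus
$$
q_v(\nu)=\sum_s s^{\rho-\nu}R_s(\nu),\qquad
R_s(w):=\int_{F(s)/T}\frac{\epsilon'_s\,e^{\omega+\la v-w,\kappa\ra}}
{\prod_{\alpha\in\Phi}a(s^\alpha,\la\alpha,\kappa\ra)},
$$
and the polynomial $R_s$ satisfies
$\prod_{\alpha\in\Phi}a(s^\alpha,-\partial_\alpha)R_s=d_s$. In other words
$J(s,\Phi)\hat R_s=\hat d_s$. By Poisson's formula,
$\sum_\nu q_v(\nu)s^{\nu-\rho}e^{i\la\nu,X\ra}=\hat R_s(X)$ for $X$ near $0$.
This gives (a).
\end{proof}

We now obtain the theorem of Duflo and Vergne. Let $p(M)^0$ be the interior of
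$p(M)$.

\begin{theorem}\label{main}
Let $\nu\in P_\h^+$. Then $m(\nu)=q_v(\nu)$ for every regular value
$v\in\ft^*_+$ of $p$ lying in the neighborhood $\nu+Z_c(\Phi)$ of $\nu$. In
particular $Q(M_\nu,\tau)$ is well defined, and
$$Q(M,\tau)|_H=\sum_{\nu\in P_\h^+\cap p(M)^0}Q(M_\nu,\tau)\,Q(H\nu).$$
\end{theorem}

\begin{proof}
By Lemmas \ref{mult} and \ref{index}, Theorem \ref{vanish} applies to
$u=m-q_v$ and $E_s=DH_s-d_s(w)dw$. This gives $m(\nu)=q_v(\nu)$. If
$\nu\notin p(M)^0$, we can choose $v$ outside $p(M)$. Then $M_v$ is empty and
$m(\nu)=0$.
\end{proof}

\end{document}
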